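# Diffusion-annihilation with a time-dependent reaction rate: exact decay laws and the marginal line in one dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive rigorously the long-time density of the single-species diffusion-annihilation process with a time-dependent reaction rate $\lambda(t)$. In one dimension the decay is governed by $g=\lim\sqrt t\,\lambda(t)$. It is mean-field for $g=0$ and diffusion limited for $g=\infty$. In the marginal case $0<g<\infty$, the conjectured logarithmic correction does not occur. The density behaves as $\mathcal A(g)\,t^{-1/2}$, where $\mathcal A$ decreases continuously from infinity to $(8\pi)^{-1/2}$. In two or more dimensions, a two-particle formula is asymptotically exact for any time dependence of the annihilation probability with a divergent integral. For decaying power laws these results prove the exponents proposed by Turban and determine the amplitudes.

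## 1. Introduction

A reaction between diffusing particles may be limited by the time they need to meet or by the time they need to react. A time-dependent reactivity shifts the balance between the two. Turban [1] examined this effect for the process

$$A\,\varnothing\ \stackrel{1}{\longleftrightarrow}\ \varnothing\,A,\qquad A\,A\ \stackrel{\lambda(t)}{\longrightarrow}\ \varnothing\,\varnothing, \tag{1}$$

acting on each edge of the lattice $\mathbb Z^d$.

The constant rate $\lambda=2$, for which every jump onto an occupied site causes annihilation, is solvable in one dimension (1d) [2, 3]. Its asymptotic density is known rigorously for all $d$ [4, 5], and the renormalization group predicts a rate-independent amplitude for $d\le2$ [6]. For partially reactive coalescing walks in $d\ge3$, van den Berg and Kesten [7] justified a rate equation whose constant comes from the two-particle problem (see also [8], and [9] for instantaneous reactions in 2d). Finite constant rates in 1d have been treated by closure approximations [10] and, at short times, rigorously in the continuum [11].

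For $\lambda(t)=\lambda_0t^{-\omega}$, scaling arguments and simulations [1] indicate mean-field decay above

$$\omega_{\rm c}=\max(0,\,1-d/2) \tag{2}$$

and constant-rate behaviour below it. A logarithmic correction was expected at $\omega_{\rm c}$, but it could not be identified in the 1d data. Time-dependent reactivity has recently been analysed for one particle and a reactive surface [12]. We know of no proof for the many-particle problem, and of no solution of its marginal case.

The decay laws are stated in section 2, and the tools are collected in section 3. Section 4 treats the regimes governed by the two-particle problem. Section 5 treats the diffusion-limited and marginal regimes in 1d. Section 6 contains a summary and the cases left open.

## 2. Decay laws

At $t=0$ the sites are occupied independently with probability $\rho_0\in(0,1)$. The rate $\lambda\ge0$ is measurable and locally bounded, and $\Lambda(t)=\int_0^t\lambda$. The sign $\simeq$ means that the ratio tends to 1. Positive constants $c$ and $C$ may change from line to line.

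**Theorem 1.** *Let $d=1$, $\Lambda(\infty)=\infty$ and $\sqrt t\,\lambda(t)\to g\in[0,\infty]$. Then*

$$\rho(t)\simeq 1/[2\Lambda(t)]\qquad(g=0), \tag{3a}$$

$$\rho(t)\simeq \mathcal A(g)\,t^{-1/2}\qquad(0<g<\infty), \tag{3b}$$

$$\rho(t)\simeq (8\pi t)^{-1/2}\qquad(g=\infty). \tag{3c}$$

*The amplitude $\mathcal A$, given by (33), depends on $g$ only. It is continuous and strictly decreasing, with*

$$\mathcal A(g)\simeq\frac1{4g}\quad(g\to0),\qquad \mathcal A(g)\to\frac1{\sqrt{8\pi}}\quad(g\to\infty). \tag{4}$$

For $d\ge2$ we assume that $\lambda\le2$ at late times. A jump towards an occupied site then causes annihilation with probability $\lambda/2$, which is the rule simulated in [1] for $\omega\ge0$. Let $K(t)$ be the mean number of distinct partners with which a particle would have reacted on a full lattice if none were removed. It is a two-particle quantity, defined in (10). Let $p_t(x)$ be the propagator of a single particle, and $G_d=\int_0^\infty p_{2t}(0)\,dt$.

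**Theorem 2.** *Let $d\ge2$, $\Lambda(\infty)=\infty$ and $\lambda(t)\le2$ for large $t$. With no further assumption on $\lambda$,*

$$\rho(t)\simeq 1/K(t). \tag{5}$$

*In particular,*

$$\rho(t)\simeq\frac1{2d\,\Lambda(t)}\qquad(d=2,\ \lambda\ln t\to0;\ \text{ or }\ d\ge3,\ \lambda\to0), \tag{6a}$$

$$\rho(t)\simeq\Big(\frac1{8\pi}+\frac1{4g}\Big)\frac{\ln t}{t}\qquad(d=2,\ \lambda\ln t\to g\in(0,\infty]), \tag{6b}$$

$$\rho(t)\simeq\Big(G_d-\frac1{4d}+\frac1{2dg}\Big)\frac1t\qquad(d\ge3,\ \lambda\to g>0). \tag{6c}$$

Equation (5) says that the Smoluchowski–Collins–Kimball approximation [13] is asymptotically exact, even for pulsed or irregular rates. For $\lambda=2$, equations (6b) and (6c) reduce to the results of [4, 5].

**Theorem 3.** *If $\Lambda(\infty)<\infty$, then in any dimension $\rho(t)\to\rho_\infty>0$ and*

$$\rho(t)-\rho_\infty=[2d\rho_\infty^2+o(1)]\int_t^\infty\lambda. \tag{7}$$

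## 3. Paths, pairs and duality

### 3.1. Graphical construction

Each edge carries Poisson *exchange marks* at rate 1 and *reaction marks* at rate $\lambda(t)$. An exchange mark swaps the contents of the two sites. A reaction mark empties them if both are occupied. We write $\eta_t(x)$ for the occupation numbers, $\rho_2(x,t)=\langle\eta_t(0)\eta_t(x)\rangle$, and $\rho_3$ for the three-point function at distinct sites. With $e$ a unit vector, $\dot\rho=-2d\lambda\rho_2(e,t)$.

When two configurations evolve with the same marks, no mark increases the number of sites at which they differ. If they differ at exactly one site, this remains true at all times.

The exchange marks alone carry each site along a *path*. Let $\bar\eta$ be obtained from a fixed configuration $\eta$ by exchanges alone during a time $\tau$. Liggett's inequality ([14], proposition VIII.1.7) states that, for every finite set $B$,

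$$\Big\langle\prod_{x\in B}\bar\eta(x)\Big\rangle\le\prod_{x\in B}(p_\tau*\eta)(x). \tag{8}$$

The separation of two paths jumps to each nonzero neighbour at rate 2, and from $e$ to $-e$ at rate 1. Its propagator $q_\tau$ is symmetric. Applying (8) to two particles and summing over translations gives

$$q_\tau(x,y)\le4p_{2\tau}(0)\le C\tau^{-d/2}. \tag{9}$$

Two paths are *linked* when a reaction mark falls on an edge whose ends they occupy. Let $\phi_{s,t}(x)$ be the probability that two paths, at separation $x$ at time $s$, are linked during $(s,t]$. The mean number of paths linked to a given one is

$$K(s,t)=\sum_{x\ne0}\phi_{s,t}(x),\qquad K(t)=K(0,t). \tag{10}$$

It is continuous and subadditive, and it increases with the interval and with $\lambda$. It is at most $2d\int_s^t\lambda$.

Consider any translation-invariant state at time $s$. If the origin is occupied, let $N$ count the paths occupied at time $s$ that are linked to its path during $(s,t]$. Otherwise let $N=0$. A particle can disappear only if $N\ge1$, and a linked pair with no other occupied partner always disappears. Hence

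$$\langle N\rangle-2\langle N(N-1)\rangle\le\rho(s)-\rho(t)\le\langle N\rangle, \tag{11}$$

$$\langle N\rangle=\sum_{x\neq0}\rho_2(x,s)\phi_{s,t}(x),\qquad \langle N(N-1)\rangle\le2K(s,t)^2\sup\rho_3. \tag{12}$$

For the last bound, order the partners by the time of their first link. After each such time, the conditional mean number of further partners is at most $K(s,t)$.

### 3.2. The two-particle problem

Start two paths at contact. Let $\ell(t)$ be the time they spend at contact up to $t$, and $r(t)$ the probability of contact at time $t$. Let $\psi(t)$ be the probability that two paths at contact at time $t$ have not yet been linked. Time reversal, and a decomposition according to the first link, give

$$\dot K=2d\lambda\psi,\qquad \psi(t)=\Big\langle e^{-\int_0^t\lambda(t-v)\,d\ell(v)}\Big\rangle=1-\int_0^tr(t-v)\lambda(v)\psi(v)\,dv. \tag{13}$$

If $K$ is bounded, then $\psi\to1$ because $r\to0$, and so $\Lambda$ is bounded. Thus $\Lambda(\infty)=\infty$ implies $K(\infty)=\infty$.

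Let $G(z,x)$ be the Laplace transform of $p_{2t}(x)$, and $L$ the generator of the separation. Then $(z-L)G$ equals $2[G(z,0)-G(z,e)]$ at contact and vanishes elsewhere. Also $zG(z,0)+4d[G(z,0)-G(z,e)]=1$. The Laplace transform of $r$ is therefore

$$\hat r(z)=\frac{2d\,G(z,0)}{1-zG(z,0)}-\frac12. \tag{14}$$

All contact positions are equivalent, so $\int e^{-zt}\,d\langle\ell^n\rangle=n!\,\hat r^n$. As in [15], this identifies the limit laws of $\ell$.

For $d\ge3$, $\ell(\infty)$ is exponential with mean $2dG_d-\frac12$. If $\lambda\to g\ge0$, then $\psi\to1/[1+g(2dG_d-\frac12)]$.

For $d=2$, $\hat r\simeq\ln(1/z)/2\pi$, and Karamata's theorem shows that $\ell(t)/\ln t$ becomes exponential with mean $1/2\pi$. If $\lambda\ln t\to g<\infty$, the part $v>t/2$ of the exponent in (13) has mean $O(\Lambda(t)/t)\to0$. Hence $\psi\to1/(1+g/2\pi)$. For $\lambda=2$, the transform $\hat\psi=1/[z(1+2\hat r)]$ gives $K\simeq8\pi t/\ln t$. By monotonicity in $\lambda$, the same holds whenever $g=\infty$ in theorem 2.

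For $d=1$ and $\sqrt t\lambda\to0$, equations (9) and (13) give $\psi\to1$.

Equations (3a) and (6a)–(6c) thus follow from (5). Moreover, in the situations of (3a) and theorem 2,

$$\sup_sK(s,s+\tau)=o(\tau^{d/2})\qquad(\tau\to\infty). \tag{15}$$

In 2d this follows by comparison with $\lambda=2$. In the other cases it follows from $K(s,t)\le2d\int_s^t\lambda$.

### 3.3. Duality and negative correlations

Put $\sigma_x=1-2\eta(x)$ and $h_t(B)=\langle\prod_{x\in B}\sigma_x\rangle$. Edges inside $B$ do not change the product. An edge joining $x\in B$ to $y\notin B$ gives $\sigma_x$ the drift

$$\Big(1-\frac\lambda2\Big)(\sigma_y-\sigma_x)+\frac\lambda2(1-\sigma_x)+\frac\lambda2(\sigma_x\sigma_y-\sigma_x).$$

When $\lambda\le2$ this defines a dual process of finite sets $\xi_s$, running backwards in time [16]. On each edge the memberships of the two sites are exchanged at rate $1-\lambda/2$, and each is copied onto the other at rate $\lambda/2$. These maps preserve unions and disjointness. For $\xi_T=B$,

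$$h_T(B)=\langle h_s(\xi_s)\rangle. \tag{16}$$

We take $\xi_T=\{0\}$ unless stated otherwise. The size $X_s=|\xi_s|$ is a martingale of mean 1.

Call a system *standard* if $\lambda\le2$ at all times and $\rho_0\le1/2$. For such a system and disjoint sets $B,B'$,

$$0\le h_t(B\cup B')\le h_t(B)\,h_t(B'). \tag{17}$$

We adapt an argument given by Andjel [17] for pure exclusion. The inequality holds at $t=0$. On a finite torus the evolution is a limit of single-edge steps $h(B)\mapsto\sum_i\pi_ih(\theta_iB)$, where the $\pi_i$ are probabilities and the $\theta_i$ are the above maps and the identity.

If $B$ or $B'$ avoids the edge, the step preserves (17) by linearity. Otherwise $B\cup B'$ contains the edge and is fixed by each $\theta_i$. The Cauchy–Schwarz inequality then gives

$$\sum_i\pi_ih(\theta_iB)\,\sum_i\pi_ih(\theta_iB')\ge\Big[\sum_i\pi_i\sqrt{h(\theta_iB)\,h(\theta_iB')}\Big]^2\ge h(B\cup B').$$

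Letting the torus grow proves (17). Apply it to two single sites, and use that the particle number in a large box has a non-negative variance. This yields

$$\rho_2(x,t)\le\rho(t)^2,\qquad\sum_{x\ne0}[\rho(t)^2-\rho_2(x,t)]\le\rho(t). \tag{18}$$

For a general system, suppose that $\lambda\le2$ after a time $t_1>0$. At least half the sites of any set $B$ lie on one sublattice. Independently and with positive probability, each of them meets no mark before $t_1$. Given the marks, each such site contributes an independent factor of mean $1-2\rho_0$. Hence $|h_{t_1}(B)|\le e^{-c|B|}$. With $X=X_{t_1}$, equation (16) gives

$$|2\rho(T)-P(X>0)|\le\langle e^{-cX};X>0\rangle, \tag{19}$$

where $\langle Y;E\rangle$ denotes the mean of $Y$ times the indicator of $E$.

## 4. Regimes governed by the two-particle problem

We prove (5) under condition (15), first for standard systems. As in [7], the particles are allowed to mix freely before their reactions are counted. Here the time intervals are adapted to $K$, so that no regularity of $\lambda$ is needed.

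### 4.1. Loss during one interval

Equations (11), (12) and (18) give

$$\rho(s)-\rho(t)\le\rho(s)^2K(s,t). \tag{20}$$

For the opposite bound, take $a<s<b$ and put $\rho=\rho(a)$, $\tau=s-a$, $m=\tau^{-d/2}$ and $\kappa=K(s,b)$. Let $\bar\eta$ be obtained from $\eta_a$ by the exchanges of $(a,s]$ alone. By (9) and (18), its pair function satisfies

$$\sum_yq_\tau(x,y)\rho_2(y,a)\ge\rho^2-C\rho m.$$

The field $u=p_\tau*\eta_a$ has mean $\rho$ and, by (18), variance at most $C\rho m$. Remove from $\bar\eta$ the particles on sites where $u>2\rho$. On these sites $u\le2(u-\rho)$ and $\rho\le u-\rho$, so

$$\langle u(0);u(0)>2\rho\rangle\le Cm,\qquad\langle u(0)u(x);u(0)>2\rho\rangle\le C\rho m.$$

By (8), the truncated configuration has $\rho_2\ge\rho^2-C\rho m$ and $\rho_3\le8\rho^3$. It differs from $\eta_s$ on a set of density at most $Cm+\rho-\rho(s)$. Evolve both with the same marks, and apply (11) and (12) to the truncated one. The result is

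$$\rho-\rho(b)\ge\rho(\rho-Cm)\kappa-32\rho^3\kappa^2-Cm-[\rho-\rho(s)]. \tag{21}$$

### 4.2. Summation over intervals

The density tends to zero. Otherwise, fix $\kappa$ small, then $m$ much smaller, and let $a\to\infty$. The left side of (21) tends to zero while the right side has a positive limit.

Now fix a small $\varepsilon$. For large $a$, choose $\tau$ so that $m=\varepsilon^2\rho$, and $b$ so that $\rho\kappa=\varepsilon$. Condition (15) gives $\rho K(a,s)\le\varepsilon^2$. Then (20) and (21) give $\rho-\rho(b)=\rho\varepsilon[1+O(\varepsilon)]$, or

$$\frac1{\rho(b)}-\frac1{\rho(a)}=\kappa\,[1+O(\varepsilon)]. \tag{22}$$

A path linked to a given one before time $a$ is linked to it again during $(s,b]$ with probability at most $Cm\kappa$, by (9). Together with subadditivity, this gives

$$\kappa\,[1-CmK(a)]\le K(b)-K(a)\le\kappa\,(1+\varepsilon). \tag{23}$$

Iterate with $b$ in place of $a$. Summing (22) and the upper bound in (23) shows that $\rho K\le2$ at all late endpoints. Then $mK(a)\le2\varepsilon^2$, so the increments of $K$ and $1/\rho$ agree up to a factor $1+O(\varepsilon)$. Both functions are monotone, and $\rho$ changes by a factor $1+O(\varepsilon)$ per interval. Letting $\varepsilon\to0$ proves (5) for standard systems.

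In the general case, $P(X>0)$ and $\langle1-e^{-cX}\rangle$ are twice the densities of two standard systems started at $t_1$. Both are asymptotic to $2/K(t_1,T)\simeq2/K(T)$. Their difference is the right side of (19), which is therefore $o(1/K)$. This proves theorem 2 and (3a).

### 4.3. Integrable rates

If $\Lambda(\infty)<\infty$, the bound $\dot\rho\ge-2d\lambda\rho$ gives $\rho_\infty>0$. Suppressing the reactions after a fixed time $s$ shows that

$$0\le\sum_yq_{t-s}(e,y)\rho_2(y,s)-\rho_2(e,t)\le2[\rho(s)-\rho(t)].$$

Distant sites decorrelate at the fixed time $s$, so by (9) the sum tends to $\rho(s)^2$ as $t\to\infty$. Letting $s\to\infty$ gives $\rho_2(e,t)\to\rho_\infty^2$. Integrating $\dot\rho$ proves theorem 3.

### 4.4. Multiple occupancy and increasing rates

The restriction $\lambda\le2$ disappears for the lattice model underlying the Langevin equation of [1]. There, independent walkers start from a Poisson distribution, and each pair on the same site annihilates at rate $\lambda(t)$.

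The proof of (17) only requires that, on each edge, the reaction rate be at most twice the exchange rate. Replace each site of a torus by $M$ slots, occupied with probability $\rho_0/M$. Slots of neighbouring sites exchange at rate $1/M$. Slots of the same site react at rate $\lambda$ and exchange at rate $\lambda/2$. The latter exchanges do not affect the site occupation numbers. The limit $M\to\infty$ gives (18) for every $\lambda$, including the term $\rho_2(0)=\langle\eta(\eta-1)\rangle$.

Equations (8)–(12) hold for independent paths, with factorial moments and with $x=0$ included. Hence so do (20)–(23). Now $\dot K=\lambda\psi$ and $r(t)=p_{2t}(0)$. For a constant rate, $\dot K$ has the Laplace transform $1/\{z[\lambda^{-1}+G(z,0)]\}$, whose limit $\lambda\to\infty$ gives (15) for all rates when $d\ge2$.

Thus (5) holds in this model for every rate with $\Lambda(\infty)=\infty$. If $\lambda(t)\to\infty$, as for $\omega<0$, monotonicity of $K$ gives $\rho\simeq\ln t/(8\pi t)$ in 2d and $\rho\simeq G_d/t$ for $d\ge3$.

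## 5. Diffusion-limited and marginal regimes in 1d

### 5.1. Parity of an interval

We return to process (1), with no upper bound on $\lambda$. Following the interval method [18], let $E_n=h_t(\{1,\dots,n\})$, so that $E_0=1$ and $E_1=1-2\rho$. The parity changes across a boundary edge $\{x,y\}$ at rate $\eta(x)+\eta(y)+(\lambda-2)\eta(x)\eta(y)$. Therefore

$$\dot E_n=2(E_{n+1}-2E_n+E_{n-1})+S_n,\qquad|S_n|\le4|\lambda-2|\,\rho_2(1,t)\le\frac{4|\dot\rho|}{\lambda_*}, \tag{24}$$

where $\lambda_*$ is the infimum of $\min(1,\lambda)$ on the time interval considered.

The propagator to $n=1$, with absorption at $n=0$, is $k_\tau(n)=p_{2\tau}(n-1)-p_{2\tau}(n+1)\ge0$. It satisfies $\sum_{n\ge1}k_\tau(n)\simeq(2\pi\tau)^{-1/2}$ and $\int_0^\infty k_\tau(n)\,d\tau=1/2$. Solving (24) for $1-E_n$ and integrating over time gives

$$\Big|\,2\int_s^{s+T}\!\rho\,dt-\int_0^T\sum_{n\ge1}k_\tau(n)[1-E_n(s)]\,d\tau\Big|\le\frac{C\sqrt T}{\lambda_*}\,[\rho(s)-\rho(s+T)]. \tag{25}$$

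In particular, $\sqrt T\rho(s+T)\le C_0+C_0[\rho(s)-\rho(s+T)]/\lambda_*$. As long as $\rho\ge y$, the density thus falls by at least $\lambda_*$ in each period of length $(2C_0/y)^2$. It spends a time at most $Cy^{-2}(1+y/\lambda_*)$ in $[y,2y]$. Summing over dyadic ranges gives

$$\rho(s+\tau)\le C\Big(\frac1{\sqrt\tau}+\frac1{\lambda_*\tau}\Big) \tag{26}$$

for any translation-invariant state at time $s$. For $g>0$ this implies $\rho(t)\le Ct^{-1/2}$.

### 5.2. The diffusion-limited regime

Let $g=\infty$. We first show that

$$E_n(s)\to0\qquad\text{when }n\to\infty\text{ and }s/n^2\to0. \tag{27}$$

Take a block of $j$ sites at the centre of the interval. Run $2^j$ copies with the same marks, one for each initial state of the block. Averages of non-negative quantities in each copy are at most $C_j$ times those in the original system.

Two copies that differ initially at one site differ at a single moving site. Its steps due to exchanges form a random walk of variance $2s=o(n^2)$. Each of its other steps requires an annihilation in one of the two copies. Before a fixed time $v$, the number of such steps has mean at most $2\Lambda(v)$. After $v$, and until the site leaves the interval, it has mean at most $C_jn\rho(v)$.

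The exit probability is thus at most $C_j\rho(v)+o(1)$, and it tends to zero because $v$ is arbitrary. If no exit occurs, the final parity is the initial parity of the block times the final parity of the copy with an empty block. These two factors are independent, so $\limsup|E_n(s)|\le|1-2\rho_0|^j$. Letting $j\to\infty$ proves (27).

In (25), let $s/T\to0$ so slowly that $\lambda_*\sqrt s\to\infty$. The right side is then $o(\sqrt T)$. The terms $E_n(s)$ with $n\le\varepsilon\sqrt T$ contribute at most $\varepsilon\sqrt T/2$, and the others contribute $o(\sqrt T)$ by (27). Shifting the integral of $\rho$ to $[0,T]$ costs $O(\sqrt s)$. Hence $\int_0^T\rho\simeq\sqrt{T/2\pi}$. Since $\rho$ is monotone, (3c) follows.

### 5.3. The marginal regime: loss of memory

Let $0<g<\infty$. Choose $t_1$ large, so that $\lambda\le2$ and $g/2\le\sqrt t\lambda\le2g$ for $t\ge t_1$. By (19), we need the survival probability of the dual. The main step is to show that a surviving dual is rarely much smaller than $\sqrt T$.

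The size $X_v$ jumps by $+1$ and by $-1$ at equal rates, each at most $\lambda(v)X_v$. As in [11], we compare it with a branching process through an exponential supermartingale. Put $a(v)=[a^{-1}+8g(\sqrt v-\sqrt{s'})]^{-1}$, so that $\dot a\le-2\lambda a^2$. In backward time, the drift of $e^{-a(v)X_v}$ is at most

$$X_v\,e^{-a(v)X_v}\,\{\dot a(v)+2\lambda(v)[\cosh a(v)-1]\}\le0,$$

provided that $|a(v)|\le1$ on $[s',s]$. For $t_1\le s'\le s\le T$ and $a$ of either sign, it follows that

$$\langle e^{-aX_{s'}}\mid\xi_s\rangle\le e^{-a(s)X_s}. \tag{28}$$

Let $\beta_s=1/(48g\sqrt s)$. For $a=2\beta_s$, the right side is at most $e^{-3\beta_sX_s/2}$.

Next, restart the particle system at time $s/4$ with density $1/2$. By (16), the probability that the dual survives from $\xi_s=B$ down to $s/4$ equals $1-h_s(B)$ in that system. This is at most $2|B|$ times its density, so (26) gives

$$P(X_{s/4}>0\mid\xi_s)\le C\beta_sX_s. \tag{29}$$

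Define $W(s)=\langle e^{-\beta_sX_s};X_s>0\rangle$ and put $y=\beta_sX_s$. Since $\beta_{s/4}=2\beta_s$, equations (28) and (29) give

$$\langle e^{-\beta_{s/4}X_{s/4}};X_{s/4}>0\mid\xi_s\rangle\le\min(e^{-3y/2},Cy)\le\gamma\,e^{-y}\,\mathbf 1_{y>0},$$

where $\gamma=\sup_{y>0}\min(e^{-y/2},Cye^y)<1$. Thus $W(s/4)\le\gamma W(s)$ for $4t_1\le s\le T$.

Equation (29) also gives $W(s)\le CT^{-1/2}$ for $s\le T/4$. By iteration, $W(s)\le CT^{-1/2}(s/T)^\delta$ for some $\delta>0$. Finally, apply (28) with $s'=t_1$ and $a=2\beta_s=z/\sqrt T$. For each large fixed $z$,

$$\limsup_{T\to\infty}\sqrt T\,\langle e^{-zX/\sqrt T};X>0\rangle\le Cz^{-2\delta}. \tag{30}$$

### 5.4. The marginal regime: scaling limit

Define a probability measure $\mu_T$ by $\int f\,d\mu_T=\langle Xf(X/\sqrt T)\rangle$. Equation (28) with $a=-\beta_T$ gives $\langle e^{\beta_TX}-1\rangle\le CT^{-1/2}$, and hence

$$\int w^{n-1}\,d\mu_T(w)=T^{-(n-1)/2}\langle X^n\rangle\le C\,n!\,(48g)^n. \tag{31}$$

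To prove that $\mu_T$ converges, it therefore suffices to prove that its moments converge.

Start $n$ paths at time $t_1$ from distinct sites $x_1=0,x_2,\dots,x_n$. For $J\subset\{1,\dots,n\}$, let $\nu_J$ be the number of particles left at time $T$ when only the paths in $J$ are initially occupied. Put $U=\sum_J(-1)^{n-|J|}\nu_J$.

By (16), particles started on a set $B$ occupy the origin at time $T$ with probability $\frac12\langle1-(-1)^{|B\cap\xi_{t_1}|}\rangle$. For $|B|=n$, the alternating sum of these probabilities over the subsets of $B$ equals $(-2)^{n-1}P(B\subset\xi_{t_1})$. Summing over all positions gives

$$\langle X(X-1)\cdots(X-n+1)\rangle=(-2)^{1-n}\sum_{x_2,\dots,x_n}\langle U\rangle. \tag{32}$$

The variable $U$ is bounded and depends only on the ordered list of links. It vanishes unless the links connect all $n$ paths, because $\nu_J$ is additive over connected components. Connection forces some path to move a distance at least $(\max|x_i|/n-1)/2$. Therefore $|\langle U\rangle|\le C_n\exp(-c_n\max|x_i|/\sqrt T)$.

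Now let $x_i/\sqrt T$ tend to distinct points $y_i$. The paths are martingales with unit jumps and variance rate 2. Their covariations are $-\ell_{ij}$, where the contact times $\ell_{ij}(T)$ have mean $O(\sqrt T)$. By the martingale central limit theorem ([19], theorem 7.1.4), the rescaled paths converge to independent Brownian motions $Y_i(v)$ of variance $2v$.

The contact times converge jointly with the paths. Indeed, the distance $D$ between two paths is a walk on $\{1,2,\dots\}$ with rate 2 in each allowed direction. Its generator maps the function with increments $f(k+1)-f(k)=\frac12(1-k/M)_+$ to $\mathbf 1_{D=1}-M^{-1}\mathbf 1_{D\le M}$. Dynkin's formula, Doob's inequality and (9) give

$$\Big\langle\sup_{t\le T}\Big|\ell_{ij}(t)-\frac1M\int_{t_1}^t\mathbf 1_{D\le M}\Big|^2\Big\rangle\le C(M^2+M\sqrt T).$$

Take $M=\lceil\varepsilon\sqrt T\rceil$, and let $T\to\infty$ and then $\varepsilon\to0$. It follows that $\ell_{ij}(Tv)/\sqrt T$ converges to the local time

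$$L_{ij}(v)=\lim_{\varepsilon\to0}\frac1\varepsilon\int_0^v\mathbf 1_{|Y_i-Y_j|\le\varepsilon}.$$

Given the paths, the links are independent Poisson processes with intensities $\lambda\,d\ell_{ij}$. These converge to $gv^{-1/2}dL_{ij}(v)$ on $[0,1]$. The singularity at $v=0$ is harmless because the $y_i$ are distinct. The limiting links are finite in number and occur at distinct times, so their ordered list converges in law, and $\langle U\rangle$ converges.

By (31), factorial and ordinary moments of $X$ agree to leading order. Dominated convergence in (32) now shows that $\mu_T$ converges to the probability measure $\mu_g$ determined by

$$\int w^{n-1}\,d\mu_g(w)=(-2)^{1-n}\int\langle U\rangle_{\rm Brownian}\;dy_2\cdots dy_n.$$

It depends on $g$ alone. In particular,

$$\sqrt T\,\langle1-e^{-zX/\sqrt T}\rangle\to\Phi(z)=\int\frac{1-e^{-zw}}{w}\,d\mu_g(w).$$

By (19) and (30), every limit point of $2\sqrt T\rho(T)$ lies within $Cz^{-2\delta}$ of $\Phi(z)$. Letting $z\to\infty$ proves (3b), with the finite positive amplitude

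$$\mathcal A(g)=\frac12\int\frac{d\mu_g(w)}{w}. \tag{33}$$

### 5.5. Variation of the amplitude

Let $g_n\to g\in[0,\infty]$, with each $g_n$ positive and finite. Construct a rate equal to $g_n/\sqrt t$ on successive intervals $[T_{n-1},T_n)$. By (3b), the $T_n$ can be chosen inductively so large that

$$\sqrt{T_n}\,\rho(T_n)\simeq\mathcal A(g_n),\qquad\Lambda(T_n)\simeq2g_n\sqrt{T_n}\to\infty.$$

This rate satisfies $\sqrt t\lambda\to g$. Applying (3a)–(3c) to it proves the continuity of $\mathcal A$ and both limits in (4).

For monotonicity we may take $\rho_0=1/2$ and two rates $\lambda\le\lambda'\le2$. Then $h_s(B)$ is the probability that $B$ avoids the random set $\zeta$ of sites whose duals survive from $s$ to 0. Let $\xi'$ be the dual with rate $\lambda'$. Differentiating $\langle h_s(\xi'_s)\rangle$ expresses $2[\rho(T)-\rho'(T)]$ as a time integral of averaged boundary terms

$$\tfrac12(\lambda'-\lambda)\,[h_s(B)-h_s(B\cup\{x\})-h_s(B\cup\{y\})+h_s(B\cup\{x,y\})].$$

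The bracket equals $P(B\cap\zeta=\emptyset,\ x,y\in\zeta)\ge0$. Increasing the rate therefore cannot increase the density.

To prove strictness, take $\lambda=\min(2,g/\sqrt t)$ and $s=(1-\varepsilon)T$, with $\varepsilon<1/4$. We first bound $\rho_3$ at time $s$. Put

$$Z=\sqrt T\,(p_{s-T/2}*\eta_{T/2})(0),\qquad Z'=\sqrt T\,(p_{s-T/8}*\eta_{T/8})(0).$$

Given $\eta_{T/8}$, equations (16) and (29) give $\langle Z\rangle\le C$. Suppressing the reactions and using (8) gives, under the same conditioning, $\langle e^Z\rangle\le e^{C_1Z'}$. Distinguishing whether $Z$ exceeds $2C_1Z'$ shows that

$$Z^3\le(2C_1Z')^2Z+Ce^{Z-C_1Z'}.$$

Since $\langle Z'^2\rangle\le C$ by (18), we obtain $\langle Z^3\rangle\le C$. Equation (8) and Hölder's inequality then give $\rho_3\le CT^{-3/2}$ at time $s$.

Replace $g$ by $g'>g$ during $(s,T]$ only, and call the resulting density $\tilde\rho$. For both rates $K(s,T)\le C\varepsilon\sqrt T$. By (11) and (12), the loss during this interval is $\langle N\rangle+O(\varepsilon^2T^{-1/2})$, with $\langle N\rangle\le C\varepsilon T^{-1/2}$.

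If links are counted with multiplicity, their mean number is exactly proportional to the rate. After the first link of a pair, the mean number of repetitions is at most $CT^{-1/2}\langle\ell(\varepsilon T)\rangle\le C\sqrt\varepsilon$. Hence

$$\rho(s)-\tilde\rho(T)=\frac{g'}g\,[\rho(s)-\rho(T)]+O(\varepsilon^{3/2}T^{-1/2}).$$

By monotonicity, $\tilde\rho(T)$ is at least the density obtained with $g'$ throughout. Letting $T\to\infty$ gives

$$\mathcal A(g)-\mathcal A(g')\ge\Big(\frac{g'}g-1\Big)\mathcal A(g)\,\frac\varepsilon2-C\varepsilon^{3/2},$$

which is positive for small $\varepsilon$. This completes the proof of theorem 1.

## 6. Conclusion

For $\lambda\simeq\lambda_0t^{-\omega}$, the exponents proposed in [1] are now proved for every real $\omega$ in 1d and for every $\omega>0$ in higher dimensions. When $\omega_{\rm c}<\omega<1$, the density is asymptotic to $(1-\omega)t^{\omega-1}/(2d\lambda_0)$. It decays as $1/(2d\lambda_0\ln t)$ at $\omega=1$ and saturates for $\omega>1$.

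At $\omega=1/2$ in 1d there is no logarithmic factor, which explains why none could be extracted from the simulations. The coefficient $\lambda_0$ is exactly marginal, and every amplitude above $(8\pi)^{-1/2}$ occurs for exactly one value of it. Similar lines, with explicit amplitudes, lie at $\lambda\simeq g/\ln t$ in 2d and at $\lambda\to g$ for $d\ge3$. In particular, the 3d amplitude at $\omega=0$ is not universal.

We have no closed form for $\mathcal A(g)$, and we have not treated the completely filled initial state. For $d\ge2$, non-integrable rates that exceed 2 at arbitrarily late times, including $\omega<0$, are covered only for the model with multiple occupancy. With exclusion, that case remains open.
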